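\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\oP}{\overline{\mathbb P}}
\newcommand{\oE}{\overline{\mathbb E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Quenched scaling limits for biased random walks on random conductances: all tail indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
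\maketitle

\begin{abstract}
We study the biased random walk among i.i.d.\ positive conductances on $\Z^d$, $d\ge2$. De Ambroggio and Scali proved a quenched scaling limit when the conductances have a regularly varying tail of index $\gamma\in(0,1)$. We find the quenched limits for the other tail indices, including the regimes in which small conductances govern the fluctuations. We give a necessary and sufficient condition for the central limit theorem, which settles a conjecture of Fribergh. Finally, with no assumption on the conductances, we show that the Kolmogorov distance between the quenched and annealed laws of the hitting times tends to zero almost surely.
\end{abstract}

\section{Introduction}

Since Solomon's work \cite{So}, random walks in random environment have been a standard example of how disorder changes the scaling of a random walk. For directionally transient walks the main cause is trapping; see the survey \cite{BF}.

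A limit theorem can be annealed, that is, averaged over the environment, or quenched, that is, valid in almost every environment. In one dimension the first may hold while the second fails \cite{PZ}. In higher dimensions, a variance criterion of Bolthausen and Sznitman \cite{BS} has led to quenched central limit theorems for ballistic walks in i.i.d.\ environments \cite{BZ,RS,BSS}. The most recent one \cite{Sc} needs only a second moment of the regeneration times, together with condition $(T)_\gamma$. Finer comparisons of the two laws are known for uniformly elliptic ballistic walks in $d\ge4$ \cite{BCR}, and annealed stable limits are known in Dirichlet environments \cite{Po}.

For the biased walk among random conductances, Shen \cite{Sh} proved the annealed central limit theorem in the uniformly elliptic case. Fribergh \cite{Fr} showed that the speed is positive exactly when the conductances have finite mean. He described two kinds of traps: an edge of large conductance, and an ordinary edge whose $4d-2$ neighbours have small conductances. From these he conjectured a condition for the central limit theorem. For tails of index $\gamma\in(0,1)$, Fribergh and Kious \cite{FK} proved annealed convergence to a Fractional Kinetics process. The quenched version is due to Fribergh, Lions and Scali \cite{FLS} for $d\ge5$, and to De Ambroggio and Scali \cite{DS} for all $d\ge2$.

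Here we remove the restriction $\gamma\in(0,1)$. As far as we know, the limits below are new even under the annealed law, apart from the cases just mentioned.

\subsection{Definition of the model and main results}

Fix $d\ge2$, a unit vector $\vec\ell$ and $\lambda>0$. Call $h(x)=x\cdot\vec\ell$ the \emph{level} of $x$. Under $\bP$, the environment $\omega=(c_*(e))_e$ is an i.i.d.\ family indexed by the edges of $\Z^d$, with law $\mu$ on $(0,\infty)$. Put
\[
c([x,y])=c_*([x,y])e^{\lambda(h(x)+h(y))},\qquad \pi(x)=\sum_{y\sim x}c([x,y]).
\]
Under the quenched law $P_x^\omega$, the walk $X$ starts at $x$ and moves from $z$ to $y\sim z$ with probability $c([z,y])/\pi(z)$. The annealed law is $\PP_x=\bE[P_x^\omega(\cdot)]$.

Let $c_*,c_1,\dots,c_{4d-2}$ be independent with law $\mu$, and set
\[
W=1\wedge\max_ic_i,\qquad \bar\mu(t)=\mu((t,\infty)),\qquad J(t)=t^{-1}\mu((0,1/t])^{4d-2},\qquad \psi(t)=\bE[W;\,c_*>tW].
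\]
For $\alpha\in[0,2]$, we say that $(\mathrm H_\alpha)$ holds if one of the following does.
\begin{itemize}
\item[(U)] $\bar\mu$ is regularly varying of index $-\alpha$, and $\bE[W^{1-\alpha'}]<\infty$ for some $\alpha'>\alpha$.
\item[(L)] $\alpha>1$, $J$ is regularly varying of index $-\alpha$, and $\bE[c_*^{\alpha'}]<\infty$ for some $\alpha'>\alpha$.
\item[(B)] $\alpha>1$, and both $\bar\mu$ and $J$ are regularly varying of index $-\alpha$.
\end{itemize}
The moment condition in (U) is automatic when $\alpha<1$. We also consider the condition
\begin{equation}\tag{G}
\bE[c_*^2]<\infty\quad\text{and}\quad\bE[W^{-1}]<\infty.
\end{equation}

In the next statement, $v$ is a deterministic vector with $h(v)>0$, $\Pi$ is the orthogonal projection on $v^\perp$, and $B$ is a non-degenerate Brownian motion in $v^\perp$. The process $\mathcal S_\alpha$ is a non-degenerate $\alpha$-stable L\'evy process without negative jumps, independent of $B$. It is a subordinator if $\alpha<1$ and a Brownian motion if $\alpha=2$. None of these laws depends on $\omega$.

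\begin{theorem}\label{thm:main}
Let $d\ge2$. Assume that $(\mathrm H_\alpha)$ holds and that \textup{(G)} fails, which is automatic if $\alpha<2$. For $\bP$-almost every $\omega$, the following holds under $P_0^\omega$.
\begin{enumerate}
\item If $\alpha=0$, then $\bar\mu(n)X_n\Rightarrow\mathcal E v$, where $\mathcal E$ is exponential with a deterministic rate.
\item If $0<\alpha<1$, then in the $J_1$ topology
\[
\Big(\bar\mu(n)X_{\lfloor nt\rfloor},\ \sqrt{\bar\mu(n)}\,\Pi X_{\lfloor nt\rfloor}\Big)_{t\ge0}\Rightarrow\Big(\mathcal S_\alpha^{-1}(t)v,\ B_{\mathcal S_\alpha^{-1}(t)}\Big)_{t\ge0}.
\]
\item If $1\le\alpha\le2$, there are deterministic sequences $u_n$ and $s_n$ such that, in the topology $M_1\times J_1$,
\[
\Big(\frac{X_{\lfloor nt\rfloor}-tu_nv}{s_n},\ \frac{\Pi X_{\lfloor nt\rfloor}}{\sqrt{u_n}}\Big)_{t\ge0}\Rightarrow\big(-\mathcal S_\alpha(t)v,\ B_t\big)_{t\ge0}.
\]
The sequence $s_n$ is regularly varying of index $1/\alpha$, and $\sqrt n\ll s_n\ll u_n$. If $\alpha>1$ then $u_n=Cn$, and if $1<\alpha<2$ then $n\psi(s_n)\asymp1$. If $\alpha=1$ then $u_n\sim Cn/\bE[c_*\wedge n]$.
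\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:clt}
Let $d\ge2$ and let $\mu$ be any law on $(0,\infty)$. If \textup{(G)} holds, there is $u\in\R^d$ such that, for $\bP$-almost every $\omega$, the process $n^{-1/2}(X_{\lfloor nt\rfloor}-ntu)$ converges under $P_0^\omega$ to a Brownian motion with deterministic non-degenerate covariance.

If \textup{(G)} fails, there is no $u$ for which $n^{-1/2}(X_n-nu)$ has a non-degenerate Gaussian limit. This is true under $\PP_0$, and under $P_0^\omega$ for almost every $\omega$.
\end{theorem}

For irregular $\mu$ there need not be a limit law, but the quenched and annealed laws still merge. Let $T_L=\inf\{j:h(X_j)>L\}$.

\begin{theorem}\label{thm:any}
Let $d\ge2$ and let $\mu$ be any law on $(0,\infty)$. For $\bP$-almost every $\omega$,
\[
\lim_{L\to\infty}\ \sup_{t}\big|P_0^\omega(T_L\le t)-\PP_0(T_L\le t)\big|=0.
\]
\end{theorem}

\begin{remark}
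Part 2 of Theorem~\ref{thm:main} is the theorem of \cite{DS}, of which we obtain a new proof. Fribergh \cite[Section~3]{Fr} conjectured the annealed central limit theorem when $\bP(c_*\ge x)\le x^{-2-\eps}$ and $\bP(1/c_*\ge x)\le x^{-1/(4d-2)-\eps}$. These bounds imply \textup{(G)}.
\end{remark}

\begin{remark}
Suppose that $\bar\mu$ is regularly varying of index $-\gamma$ and that $\mu((0,s])$ is regularly varying at $0$ of index $\kappa>0$. Put
\[
\alpha=\min\{\gamma,\ 1+(4d-2)\kappa\}.
\]
Then $(\mathrm H_\alpha)$ holds if $\alpha\le2$, and \textup{(G)} holds if $\alpha>2$. So Theorems~\ref{thm:main} and~\ref{thm:clt} cover all $\gamma\ge0$ and all $\kappa>0$. We do not identify a limit when $\kappa=0$ and $\gamma\ge1$, although Theorem~\ref{thm:any} still applies.
\end{remark}

\subsection{Strategy of the proof}

Like \cite{BS,Mo,FLS,DS}, we bound the variance of quenched expectations. In \cite{DS} the environment is revealed site by site, and one shows that two walks rarely meet in a deep trap. That step uses the tail of the conductances.

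We expand the functional as a martingale along the regeneration blocks of the walk instead. The quenched expectation of one increment is a centred and almost local function of the environment ahead of a regeneration point. Contributions of distant points are therefore almost orthogonal. The variance is then controlled by the quadratic variation of the martingale, weighted by the quenched probability of reaching the current point. The time spent in a block plays no role, so the bound holds for every bounded functional and every $\mu$. It resembles the revealment inequality of Schramm and Steif \cite{SS}.

The second task is to find the tail of a regeneration time. We prove estimates on the shape of a block that remain valid when any few conductances are prescribed. They reduce the tail to a finite sum over paths that visit a single deep trap.

\subsection{Problem simplification}

In Section~\ref{sect:pre} we define regeneration times $\tau_1<\tau_2<\cdots$, which cut the walk into i.i.d.\ blocks. Put
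\[
G(t)=\PP_0(\tau_2-\tau_1>t),\qquad \Psi(t)=\bE\Big[W\Big(1\wedge\frac{c_*}{tW}\Big)^3\Big]=\int_0^13s^2\psi(st)\,ds.
\]
The main results follow from the next two theorems.

\begin{theorem}\label{thm:var}
Let $\mu$ be any law on $(0,\infty)$. There is $C$ such that, for all $k\ge1$ and all measurable $F$ with $|F|\le1$,
\[
\mathbf{Var}\Big(E_0^\omega\big[F\big((X_{\tau_k+j}-X_{\tau_k})_{j\ge0}\big)\big]\Big)\le Ck^{-1/100}.
\]
\end{theorem}

The exponent has not been optimised.

\begin{theorem}\label{thm:tail}
For any $\mu$ and all $t\ge1$, we have $c\psi(t)\le G(t)\le C\Psi(t)$. In particular, $\tau_2-\tau_1$ has finite variance if and only if \textup{(G)} holds.

Under $(\mathrm H_\alpha)$, the function $G$ is regularly varying of index $-\alpha$ and $G\asymp\psi$. Moreover $G\sim C\bar\mu$ in case \textup{(U)}, and $G\sim CJ$ in case \textup{(L)}.
\end{theorem}

\paragraph{Structure of the paper.} Section~\ref{sect:pre} introduces the regeneration times. Section~\ref{sect:int} bounds the number of common regeneration points of two walks. Theorem~\ref{thm:var} is proved in Section~\ref{sect:var} and Theorem~\ref{thm:tail} in Section~\ref{sect:tail}. Section~\ref{sect:lim} deduces the main results. Appendix~\ref{app:facts} lists the classical facts (A1)--(A6) that we use, and Appendix~\ref{app:reg} proves the estimates on regeneration times.

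\section{Preliminaries}\label{sect:pre}

\subsection{Notation}

Choose the lattice basis so that $a:=h(e_1)\ge h(e_2)\ge\dots\ge h(e_d)\ge0$. We write $B(x,r)$ for the Euclidean ball, which contains an edge if it contains both endpoints. The edge boundary of a vertex set $U$ is $\partial U$. For an edge $e=[x,y]$, the set $\partial e=\partial\{x,y\}$ has $4d-2$ elements. The environment seen from $x$ is $\omega^x$. Let $\mathcal R^x$ be the set of edges with an endpoint of level at least $h(x)$, and let $\mathcal L^x$ be its complement. Positive constants $c,C$ may change from line to line.

Fix $M=1000d$ and $\beta=22\lambda+2$. A small number $p=p(d,\lambda,\vec\ell)>0$ will be chosen in Proposition~\ref{prop:reg}. Take $K\ge2$ with $\mu([1/K,K])\ge1-p$. An edge is \emph{normal} if $c_*(e)\in[1/K,K]$, and a vertex is \emph{open} if all its edges are normal.

Let $\mathscr Q$ be the class of product laws on environments under which each edge is normal with probability at least $1-p$. This class contains $\bP$, and is stable under translations and under conditioning given edges to be normal. For $\mathbf Q\in\mathscr Q$, the annealed law is written $\mathbb Q_x$.

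Following \cite{Fr}, call a vertex \emph{good} if it starts an infinite path of open vertices whose steps are $e_1$ or $e_2$, with no two consecutive steps equal to $e_2$. Other vertices are \emph{bad}. Let $r(x)-1$ be the largest distance from $x$ reached by a path from $x$ whose other vertices are all bad.

\subsection{Regeneration times}

We use a variant of the construction in \cite{FK}, which builds on \cite{SZ}. Fix $\eta>0$ such that every transition probability from an open vertex is at least $2\eta$. From an open vertex $x$, the walk makes a \emph{marked} step to $x+e_1$ with probability $\eta$. All remaining probability goes to unmarked steps, so the law of $X$ is unchanged. From now on, paths carry their marks.

\begin{definition}
A time $n\ge1$ is a \emph{regeneration time} of a finite or infinite path $(x_j)$ if the step from $x_{n-1}$ to $x_n$ is marked, and
\[
h(x_j)\le h(x_n)-2a\ \text{ for }j\le n-2,\qquad h(x_j)\ge h(x_n)\ \text{ for }j\ge n.
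\]
We then call $x_n$ a \emph{regeneration point}.

An infinite path from $0$ is \emph{$n$-confined} if its level tends to infinity, is never below $-n$, and the path stays in $B(0,n^2)$ until its last visit to $\{h\le10n\}$. It is \emph{$n$-regular} if, in addition, each interval $(jn,(j+1)n]$ with $0\le j\le9$ contains the level of a regeneration point. For other starting points we translate these definitions.
\end{definition}

\begin{proposition}\label{prop:reg}
If $p$ is small enough then, uniformly in $\mathbf Q\in\mathscr Q$ and $x\in\Z^d$:
\begin{enumerate}
\item[(a)] $\mathbf Q(r(x)\ge s)\le Ce^{-\beta s}$;
\item[(b)] $\mathbb Q_x(h(X_j)\ge h(x)\text{ for all }j)\ge c$;
\item[(c)] $\mathbb Q_x(X\text{ is not $n$-regular})\le Cn^{-M}$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:reg}. By (c), the walk has infinitely many regeneration times $\tau_1<\tau_2<\cdots$. Successive regeneration levels differ by at least $a$. Put $\tau_0=0$. The \emph{block} $\xi_k$ is the path $(X_j-X_{\tau_k})_{\tau_k\le j\le\tau_{k+1}}$, and its \emph{radius} is its largest distance from $0$. We write $\chi$ for the radius of $\xi_0$.

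Let $\mathcal O$ be the event that the edges of $\mathcal R^0$ incident to $-e_1$ are normal, and put
\[
\mathcal D=\mathcal O\cap\{h(X_j)\ge0\text{ for all }j\},\qquad\oP=\PP_0(\cdot\mid\mathcal D).
\]
By (b), $\PP_0(\mathcal D)>0$. Let $\mathcal A_x$ be the set of finite paths from $0$ to $x$ whose final time is a regeneration time. For $\sigma\in\mathcal A_x$, all steps but the last involve only $\mathcal L^x$, and the last has probability $\eta\one_{\{x-e_1\text{ open}\}}$. So $\sigma$ has quenched probability $p_\sigma(\omega)\one_{\mathcal O}(\omega^x)$, where $p_\sigma$ depends only on $\mathcal L^x$. By the Markov property, for bounded $F$,
\begin{equation}\label{eq:fact}
E_0^\omega\big[F(X_{|\sigma|+\cdot}-x);\ X\text{ begins with $\sigma$ and regenerates at time }|\sigma|\big]=p_\sigma(\omega)\,E_0^{\omega^x}[F;\mathcal D].
\end{equation}
The last factor depends only on $\mathcal R^x$. On the event in \eqref{eq:fact}, the earlier regeneration times are those of $\sigma$ and the later ones are those of the shifted path. Hence, under $\PP_0$, the blocks are independent and $(\xi_1,\xi_2,\dots)$ is an i.i.d.\ sequence distributed as $(\xi_0,\xi_1,\dots)$ under $\oP$. In particular $G(t)=\oP(\tau_1>t)$.

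By (c), the block radii have moments of every order less than $M/2$. We put $v=\oE[X_{\tau_1}]$. Finally, define
\begin{equation}\label{eq:q}
q_x(\omega)=\sum_{\sigma\in\mathcal A_x}p_\sigma(\omega)\le P_0^\omega(X\text{ visits }x-e_1)\le1.
\end{equation}
The first inequality holds because each $\sigma\in\mathcal A_x$ visits $x-e_1$ for the first time just before its end.

\begin{remark}\label{rem:nondeg}
The following step sequences, with only the last step marked, are blocks of positive probability: one, two or three steps $e_1$; the sequence $(e_1,-e_1,e_1,e_1,e_1)$; and the sequences $(e_j,e_1,e_1)$. So under $\oP$ the vector $(X_{\tau_1},\tau_1)$ is not supported on an affine hyperplane.
\end{remark}

\section{The intersection structure}\label{sect:int}

\begin{proposition}\label{prop:int}
For all $n\ge1$, we have $\sum_{x:h(x)\le n}\bE[q_x^2]\le C\sqrt n$.
\end{proposition}

We first keep two walks apart in independent environments, following the idea of \cite{BZ}. Put $z=e_2-a^{-1}h(e_2)e_1$. Since $h(z)=0<h(v)$, there is a linear form $w$ with $w(v)=0$ and $w(z)=1$. For an integer $R$, let
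\[
y^1=(\lfloor Rh(e_2)/a\rfloor+3)e_1,\qquad y^2=Re_2+3e_1.
\]
Then $0\le h(y^2-y^1)<a$ and $w(y^2-y^1)=R+O(1)$.

\begin{lemma}\label{lem:sep}
Fix $R$ large enough. Take two independent paths of law $\oP$, translated to start at $y^1$ and $y^2$. With probability at least $cN^{-1/2}$, the ranges of their first $N$ blocks are at distance more than $10$.
\end{lemma}

\begin{proof}
Let $S_k^i$ be the position of path $i$ at the end of its $k$th block, with $S_0^i=y^i$. Put $m_k=R+k$. The process $O_k=w(S_k^2-S_k^1)$ is a centred random walk, and it is non-degenerate by Remark~\ref{rem:nondeg}. Let $B_k$ be the event that one of the following occurs:
\begin{itemize}
\item one of the first $k$ blocks of either path has radius larger than $m_k^{0.1}$;
\item $|h(S_k^2-S_k^1)|>m_k^{0.6}$;
\item $|w(S_k^i-S_l^i)|>m_k^{0.4}$ for some $i$ and some $l\le k$ with $k-l\le m_k^{0.7}$.
\end{itemize}
By (A1), $P(B_k)\le Cm_k^{-10}$. Let $\nu$ be the first $k\ge1$ such that $B_k$ occurs or $O_k\le2m_k^{0.4}$.

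Suppose that $B_k$ fails and that the $k$th block of path $i$ comes within distance $10$ of the $l$th block of the other path $i'$, where $l\le k$. For large $R$ we then have $|S_k^i-S_l^{i'}|\le5m_k^{0.1}$. Therefore
\[
a(k-l)\le h(S_k^{i'}-S_l^{i'})\le m_k^{0.6}+5m_k^{0.1}.
\]
So $k-l\le m_k^{0.7}$, and $|O_k|\le m_k^{0.4}+Cm_k^{0.1}\le2m_k^{0.4}$. Thus $\nu\le k$, and it suffices to bound $P(\nu>N)$ from below.

Let $\nu_0\ge\nu$ be the first $k$ with $O_k\le0$. By (A2), $P(\nu_0>k)\le CR/\sqrt k$. Optional stopping gives
\[
O_0-E[O_N;\nu>N]\le2E[(R+\nu_0)^{0.4}]+\sum_{k\ge1}\|O_k\|_2P(B_k)^{1/2}\le CR^{0.8},
\]
with $C$ independent of $R$. For large $R$ it follows that $E[O_N;\nu>N]\ge R/2$. Also
\[
E[O_N^2;\nu>N]\le E[O_{N\wedge\nu_0}^2]=O_0^2+CE[N\wedge\nu_0]\le C_R\sqrt N.
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
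Consider two walks from $0$ that are independent given $\omega$. Let $\delta_n$ be the annealed probability that both satisfy $\mathcal D$ and that they have no common regeneration point with level in $(0,n]$. By \eqref{eq:fact}, $\bE[q_x^2]\delta_n$ is the probability that $x$ is a common regeneration point and that there is none with level in $(h(x),h(x)+n]$. These events are disjoint for $0<h(x)\le n$. So it suffices to show that $\delta_n\ge cn^{-1/2}$ for large $n$.

Let $\sigma^1$ be the straight path from $0$ to $y^1$. Let $\sigma^2$ make $R$ steps $e_2$ and then three steps $e_1$. Both paths are unmarked. Condition on $-e_1$ and all non-final vertices of $\sigma^1,\sigma^2$ being open. This event has positive probability, and on it the walks follow $\sigma^1,\sigma^2$ with probability at least $c$.

Let $\gamma^1,\gamma^2$ be paths from $y^1,y^2$, stopped on exceeding level $2n$. Assume that each stays at or above its initial level and that they are at distance more than $10$. Their quenched probabilities depend on disjoint sets of edges, so they are independent under the conditioned law.

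The conditioned edges in $\mathcal R^{y^i}$ are those in the translate of $\mathcal O$ to $y^i$, together with some edges within distance $3$ of the other starting point. The latter do not touch $\gamma^i$. Hence the conditional probability of following $\gamma^i$ is at least $\PP_0(\mathcal D)$ times the probability that a path of law $\oP$ begins with $\gamma^i-y^i$.

Sum over such pairs and apply Lemma~\ref{lem:sep} with $N=\lceil2n/a\rceil+1$. With probability at least $cn^{-1/2}$, the walks follow $\sigma^1,\sigma^2$ and then such a pair. If both walks are also $n$-regular, they never return to $\{h\le n\}$ afterwards, and the event defining $\delta_n$ occurs. Thus $\delta_n\ge cn^{-1/2}-Cn^{-M}$.
\end{proof}

\section{Martingale difference and variance bound}\label{sect:var}

Let $F$ be a function of $(\xi_1,\xi_2,\dots)$ with $|F|\le1$. Under $\PP_0$, put $\mathcal F_l=\sigma(\xi_0,\dots,\xi_{l-1})$ and
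\[
\Delta_l=\EE_0[F\mid\mathcal F_{l+1}]-\EE_0[F\mid\mathcal F_l],\qquad V_l=\EE_0[\Delta_l^2\mid\mathcal F_l],\qquad l\ge1.
\]

\begin{proposition}\label{prop:mart}
We have
\[
\big\|E_0^\omega[F]-\EE_0[F]\big\|_{L^2(\bP)}\le C\sum_{j\ge0}2^{jd/2}\Big(\EE_0\Big[\sum_{l\ge1}q_{X_{\tau_l}}\big(V_l\wedge2^{-jM/2}\big)\Big]\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
By martingale convergence, we may assume that $F$ depends on finitely many blocks.

\step{Step 1: A sum over sites.}
A path $\sigma\in\mathcal A_x$ determines its number $l$ of regeneration times. When the walk up to time $\tau_l$ is $\sigma$, we can write $\Delta_l=\varphi_\sigma(\xi_l)$ and $V_l=V(\sigma)$. Here $|\varphi_\sigma|\le2$, $\oE[\varphi_\sigma(\xi_0)]=0$ and $\oE[\varphi_\sigma(\xi_0)^2]=V(\sigma)$. By \eqref{eq:fact},
\[
E_0^\omega[F]-\EE_0[F]=\sum_x\sum_{\sigma\in\mathcal A_x}p_\sigma(\omega)\Phi_\sigma(\omega^x),\qquad\Phi_\sigma(\omega)=E_0^\omega[\varphi_\sigma(\xi_0);\mathcal D].
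\]
The series converges absolutely in $L^1$. The function $\Phi_\sigma$ depends only on $\mathcal R^0$. It is centred, and $\bE[\Phi_\sigma^2]\le V(\sigma)$.

\step{Step 2: Localisation.}
An $n$-regular path regenerates at a level at most $n$, and stays above level $10n$ after leaving $B(0,n^2)$. On this event, $\varphi_\sigma(\xi_0)\one_{\mathcal D}$ is thus determined by $\mathcal O$ and by the path up to its exit from that ball. By Proposition~\ref{prop:reg}(c), the squared $L^2$ distance from $\Phi_\sigma$ to a function of the edges in $B(0,s)$ is at most $Cs^{-M/2}$.

Take the martingale differences of $\Phi_\sigma$ along the balls $B(0,2^j)$. This gives $\Phi_\sigma=\sum_{j\ge0}\Phi_\sigma^j$, where $\Phi_\sigma^j$ is centred, depends only on the edges of $\mathcal R^0$ in $B(0,2^j)$, and satisfies
\[
\bE[(\Phi_\sigma^j)^2]\le C\big(V(\sigma)\wedge2^{-jM/2}\big).
\]

\step{Step 3: Orthogonality.}
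Put $A_x^j=\sum_{\sigma\in\mathcal A_x}p_\sigma(\omega)\Phi_\sigma^j(\omega^x)$. Suppose that $|x-y|>2^{j+1}$ and $h(x)\ge h(y)$. Since $\mathcal L^y\subset\mathcal L^x$, the centred variable $\Phi_\sigma^j(\omega^x)$ is independent of the pair $(p_\sigma,A_y^j)$. So $\bE[A_x^jA_y^j]=0$, and
\[
\Big\|\sum_xA_x^j\Big\|_2^2\le C2^{jd}\sum_x\bE[(A_x^j)^2].
\]
By the Cauchy--Schwarz inequality and the independence of $\mathcal L^x$ and $\mathcal R^x$,
\[
\bE[(A_x^j)^2]\le C\sum_{\sigma\in\mathcal A_x}\bE[q_xp_\sigma]\big(V(\sigma)\wedge2^{-jM/2}\big).
\]
As $q_x$ depends only on $\mathcal L^x$, \eqref{eq:fact} shows that $\PP_0(\mathcal D)\bE[q_xp_\sigma]$ is the expectation of $q_x$ on the event that the walk up to $\tau_l$ is $\sigma$. Sum over $x$, and apply the triangle inequality in $j$.
\end{proof}

We next use this inequality to turn the average bound of Proposition~\ref{prop:int} into a uniform one.

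\begin{lemma}\label{lem:deloc}
For all $n\ge1$, we have $\bE[\sup_{h(x)\ge n}q_x]\le Cn^{-1/25}$.
\end{lemma}

\begin{proof}
By summing over dyadic ranges, it suffices to treat $n\le h(x)\le2n$ with $n$ large. Put $S_k=X_{\tau_{k+1}}-X_{\tau_1}$, $N=\lceil3n/h(v)\rceil$, $m=\lfloor n^{0.9}\rfloor$ and $\rho=n^{0.46}$. By (A1), outside an event $\mathcal N$ with $\PP_0(\mathcal N)\le C/n$, the following hold for all $k,l\le N$:
\begin{itemize}
\item $\xi_k$ has radius at most $n^{0.1}$, and $|S_k-kv|\le n^{0.51}$;
\item $|w(S_k-S_l)|\le\rho/2$ whenever $|k-l|\le m$.
\end{itemize}
Let $k(x)$ be the multiple of $m$ nearest to $h(x)/h(v)$. If $\mathcal N$ fails and the walk visits $x-e_1$, it does so in a block $\xi_l$ with $|l-k(x)|\le m$. Then $|w(x)|\le Cn^{0.51}$ and $|w(S_{k(x)})-w(x)|\le\rho$.

Fix a Lipschitz function $f$ with $\one_{[-2,2]}\le f\le\one_{[-3,3]}$, and put $F_{k,i}=f(w(S_k)/\rho-i)$. By \eqref{eq:q},
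\[
\sup_{n\le h(x)\le2n}q_x\le P_0^\omega(\mathcal N)+\max_{k,i}E_0^\omega[F_{k,i}].
\]
The maximum is over multiples $k$ of $m$ in $[cn,N]$ and integers $|i|\le Cn^{0.05}$. It has at most $Cn^{0.15}$ terms. By (A3), $\EE_0[F_{k,i}]\le C\rho/\sqrt n=Cn^{-0.04}$.

For $F_{k,i}$ we have $V_l\le C\rho^{-2}\one_{\{l\le N\}}$. By \eqref{eq:fact}, Proposition~\ref{prop:int} and (A1),
\[
\EE_0\Big[\sum_{l\le N}q_{X_{\tau_l}}\Big]\le\sum_{h(x)\le4n}\bE[q_x^2]+N\PP_0(h(X_{\tau_N})>4n)\le C\sqrt n.
\]
Proposition~\ref{prop:mart} therefore bounds the standard deviation of $E_0^\omega[F_{k,i}]$ by
\[
Cn^{1/4}\sum_j2^{jd/2}(\rho^{-1}\wedge2^{-jM/4})\le Cn^{1/4}\rho^{-1+2d/M}\le Cn^{-0.2}.
\]
The maximum thus has expectation at most $Cn^{-0.04}+Cn^{0.075-0.2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Here $V_l=0$ for $l<k$. Since $\EE_0[\sum_{l'\ge l}V_{l'}\mid\mathcal F_l]\le1$, we have $\EE_0[(\sum_lV_l)^2]\le2$. Also $h(X_{\tau_l})\ge al$. By Lemma~\ref{lem:deloc}, \eqref{eq:q} and the Cauchy--Schwarz inequality, for every $k'\ge1$,
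\[
\EE_0\Big[\sum_{l\ge k'}q_{X_{\tau_l}}V_l\Big]\le\sqrt2\,\Big\|\sup_{h(x)\ge ak'}q_x\Big\|_2\le C(k')^{-1/50}.
\]
Take $k'=k\vee2^{jM/4}$. Indices $k\le l<k'$ exist only if $k'=2^{jM/4}$, and they then contribute at most $k'2^{-jM/2}=1/k'$. So the $j$th expectation in Proposition~\ref{prop:mart} is at most
\[
C(k\vee2^{jM/4})^{-1/50}\le Ck^{-1/100}2^{-jM/400}.
\]
The sum over $j$ converges because $M>400d$.
\end{proof}

\section{The tail of regeneration times}\label{sect:tail}

For a finite set $F$ of edges, put $W_F=1\wedge\max_{f\in F}c_*(f)$, with $W_\emptyset=1$. Let $N_e$ be the number of crossings of $e$ up to time $\tau_1$, so that $\tau_1=\sum_eN_e$. For $t\ge1$, put
\[
\phi_t(s,b)=b\Big(1\wedge\frac{1+s/b}{t}\Big)^3.
\]
We have $\Psi(t)\ge\bE[W]\,\bE[(1\wedge c_*/t)^3]\ge ct^{-3}$. It follows that
\begin{equation}\label{eq:phi}
\bE[\phi_t(c_*,W)]+\bE[\phi_t(c_*,1)]\le C\Psi(t).
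\end{equation}

\subsection{Bounds valid for every law}

\begin{lemma}\label{lem:lower}
For $t\ge1$, we have $G(t)\ge c\psi(t)$.
\end{lemma}

\begin{proof}
Let $e=[e_1,2e_1]$. Condition all edges of $B(0,10)$ outside $\{e\}\cup\partial e$ to be normal. Suppose that the largest value of $c_*$ on $\partial e$ is at most $K$ and is attained at $[0,e_1]$, and that $c_*(e)>tW_{\partial e}$.

The walk makes an unmarked first step to $e_1$ with probability at least $cW_{\partial e}$. It then crosses $e$ more than $t+2$ times in a row with probability at least $c$. It eventually leaves $e$ to a vertex of non-negative level. From there it reaches $4e_1$ within $\{h\ge0\}$ with probability at least $c$, by going around $e$. By Proposition~\ref{prop:reg}(b), it then stays at or above level $4a$ with annealed probability at least $c$; this last event does not involve $\{e\}\cup\partial e$.

On these events $\mathcal D$ holds and $\tau_1>t$. By symmetry among the edges of $\partial e$,
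\[
G(t)\ge c\,\bE\big[W;\ \max_ic_i\le K,\ c_*>tW\big].
\]
The last expectation is at least $c\bar\mu(t)$, and the remaining part of $\psi(t)$ is at most $\bar\mu(t)$.
\end{proof}

\begin{lemma}\label{lem:edge}
Uniformly in the edge $e$ and in $t,n\ge1$,
\[
\oE[(1\wedge N_e/t)^3]\le C\Psi(t),\qquad\oE[(1\wedge N_e/t)^3;\chi>3n^2]\le Cn^{-M/2}\Psi(t).
\]
\end{lemma}

\begin{proof}
We may assume that both endpoints of $e=[x,y]$ have non-negative level.

\step{Step 1: The bottleneck.}
Let $\mathcal T$ consist of the good vertices, the origin and the set $\{h<0\}$. Put $r=1+r(x)\vee r(y)$. Every path from $\{x,y\}$ stays in $B(x,r)$ up to its first visit to $\mathcal T$. Define
\[
b=\max_{\gamma}\Big(1\wedge\min_{f\in\gamma}c_*(f)\Big),
\]
where the maximum is over paths from $\{x,y\}$ to $\mathcal T$. We take $b=1$ if $x$ or $y$ is in $\mathcal T$.

If $b<1$, let $U$ be the set of vertices joined to $\{x,y\}$ by edges with $c_*>b$. It avoids $\mathcal T$, and the maximum of $c_*$ on $\partial U$ equals $b$. Counting the lattice lines that meet $U$ gives $|\partial U|\ge4d-2$, with equality only if $U=\{x,y\}$. Hence, in all cases,
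\begin{equation}\label{eq:bottle}
b=W_F\ \text{ for a set $F\not\ni e$ of edges in $B(x,r)$ with }|F|\in\{0,4d-2\}.
\end{equation}

\step{Step 2: Electrical estimates.}
Take $\omega\in\mathcal O$ and kill the walk on $\{h<0\}$. Let $g(z,u)$ be the expected number of visits to $u$ from $z$, divided by $\pi(u)$. We use the following standard facts \cite[Chapter~2]{LP}. One has $g(z,u)=g(u,z)\le g(z,z)$. The quantity $g(z,z)$ is the effective resistance from $z$ to $\{h<0\}\cup\{\infty\}$. An edge $f$ is crossed from its endpoint $u$ on average $g(z,u)c(f)$ times.

For $z\in\mathcal T$ we have $g(z,z)\le Ce^{-2\lambda h(z)}$. For good $z$ this follows from its open path, and for $z=0$ from the normal edge $[-e_1,0]$.

Let $T$ be the hitting time of $\{x,y\}$, equal to $\infty$ if the walk is killed first. Suppose that $b<1$. To reach $\{x,y\}$ from $\mathcal T$, the walk must visit $\mathcal T\cap B(x,r)$ and then cross $\partial U$. Bounding the expected number of such crossings gives
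\begin{equation}\label{eq:hit}
\sup_{z\in\mathcal T}P_z^\omega(T<\infty)\le Cr^de^{4\lambda r}b.
\end{equation}
This bound is trivial when $b=1$.

Let $u\in\{x,y\}$ be the start of an optimal path in the definition of $b$. The series law along that path gives $g(u,u)c(e)\le Cr^de^{2\lambda r}c_*(e)/b=:\Lambda$. So from any starting point, the expected number of crossings of $e$ from $u$ is at most $\Lambda$. By the Markov property, the total number $\hat N$ of crossings of $e$ before killing satisfies $\|\hat N\|_6\le C(1+\Lambda)$. Therefore
\begin{equation}\label{eq:stay}
\max_{z\in\{x,y\}}E_z^\omega[(1\wedge\hat N/t)^6]^{1/2}\le Cr^{3d}e^{6\lambda r}\Big(1\wedge\frac{1+c_*(e)/b}{t}\Big)^3.
\end{equation}
The product of the right sides of \eqref{eq:hit} and \eqref{eq:stay} is at most $CZ_t$, where $Z_t=e^{11\lambda r}\phi_t(c_*(e),b)$. On $\mathcal D$ we have $N_e\le\hat N$. Hence, for every event $\mathcal E$ of the environment,
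\begin{equation}\label{eq:env}
\oE[(1\wedge N_e/t)^3;\mathcal E]\le C\,\bE[Z_t;\mathcal E].
\end{equation}

\step{Step 3: Averaging.}
Let $F'$ be a set of at most $4d-1$ edges. The conditional law $\bP(\cdot\mid\omega_{F'})$ is at most $p^{-|F'|}\mathbf Q$, where $\mathbf Q\in\mathscr Q$ has marginals $p\delta_{c_*(f)}+(1-p)\delta_1$ on $F'$ and $\mu$ elsewhere. So parts (a) and (c) of Proposition~\ref{prop:reg} hold under these conditional laws, uniformly in the prescribed values. In particular,
\[
\bE[e^{22\lambda r};r\ge s\mid\omega_{F'}]\le Ce^{-s}.
\]
Let $\Theta\ge0$ be a function of the environment. Sum over the possible sets $F$ in \eqref{eq:bottle}, condition on $\omega_{F\cup\{e\}}$, and apply the Cauchy--Schwarz inequality. The number of sets $F$ in $B(x,s)$ is polynomial in $s$, so \eqref{eq:phi} gives
\begin{equation}\label{eq:avg}
\bE[Z_t\Theta]\le C\Psi(t)\sup_{F',\,\omega_{F'}}\bE[\Theta^2\mid\omega_{F'}]^{1/2}.
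\end{equation}
With $\Theta=1$, this proves the first assertion.

\step{Step 4: A deep trap does not enlarge the block.}
Let $n\ge2$. Let $S$ be the first time at which the walk is in $\mathcal T$ and its past is not an initial segment of any $n$-regular path. Then $P_0^\omega(S<\infty)\le P_0^\omega(X\text{ is not $n$-regular})$.

We claim that $\chi\le3n^2$ if $r\le n/2$, $T<S$ and the walk after time $T$ is $n$-regular. Let $u$ be the last vertex of $\mathcal T$ visited up to time $T$. The path up to that visit has an $n$-regular extension. From that visit until time $T$, the walk stays within distance $n$ of $u$.
\begin{itemize}
\item Suppose $h(u)>4n$. The extension regenerates at a level in $(0,n]$, before it reaches $u$ and inside $B(0,n^2)$. After the visit to $u$, the walk stays above level $2n$. So this is a regeneration of the walk itself.
\item Suppose $h(u)\le4n$. The extension regenerates at a level in $(4n,5n]$, after the visit to $u$. So up to time $T$ the walk stays in $B(0,n^2+n)$ and at levels at most $5n$. The walk after time $T$ regenerates at a level in $h(X_T)+(6n,7n]$, without leaving $B(X_T,n^2)$ before then. Since $h(X_T)\ge0$, this is a regeneration of the whole walk.
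\end{itemize}
This proves the claim.

Now apply the strong Markov property at $S$ and $T$, together with \eqref{eq:hit}, \eqref{eq:stay} and the Cauchy--Schwarz inequality after time $T$. We obtain $E_0^\omega[(1\wedge N_e/t)^3;\chi>3n^2,\mathcal D]\le CZ_t\Theta$, where
\[
\Theta=\one_{\{r>n/2\}}+P_0^\omega(X\text{ is not $n$-regular})+\sum_{z\in\{x,y\}}P_z^\omega(X\text{ is not $n$-regular})^{1/2}.
\]
By Step 3, $\bE[\Theta^2\mid\omega_{F'}]\le Cn^{-M}$. The second assertion follows from \eqref{eq:avg}.
\end{proof}

If $\chi\le R$ and $\tau_1>t$, some edge of $B(0,R)$ has $N_e>ct/R^d$. Summing Lemma~\ref{lem:edge} over edges and dyadic values of $\chi$, and using $M/4\ge4d+1$, we get
\begin{equation}\label{eq:upper}
G(t)\le C\Psi(t),\qquad\oP(\tau_1>t,\chi>R)\le CR^{-1}\Psi(t).
\end{equation}
Both $\int^\infty t\psi(t)\,dt$ and $\int^\infty t\Psi(t)\,dt$ are finite exactly when $\bE[c_*^2]\,\bE[W^{-1}]<\infty$. With Lemma~\ref{lem:lower}, this proves the first part of Theorem~\ref{thm:tail}.

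\subsection{Reduction to a single trap}

Given $R$ and $\delta\in(0,1)$, let $\mathcal M_e$ be the event that every edge $f\ne e$ of $B(0,R+3)$ has $c_*(f)\le1/\delta$, and also $c_*(f)\ge\delta$ unless $f\in\partial e$. Put
\[
G_1(t)=\sum_{e\subset B(0,R)}\oP\big(\mathcal M_e,\ \chi\le R,\ N_e>t,\ \tau_1-N_e\le L\big).
\]

\begin{lemma}\label{lem:single}
For every $\eps>0$ there are arbitrarily large $R$, $1/\delta$ and $L$ such that, for $t>2L$,
\[
G_1(t)\le G(t)\le G_1(t-L)+\eps\Psi(t).
\]
\end{lemma}

\begin{proof}
The events in the definition of $G_1(t)$ are disjoint, which gives the first inequality. For the second, fix $R$ using \eqref{eq:upper}. It remains to show, for each $e=[x,y]$ in $B(0,R)$, that
\[
\oE[(1\wedge N_e/t)^3;\mathcal M_e^c]\quad\text{and}\quad\oE[(1\wedge N_e/t)^3;\mathcal M_e,\chi\le R,\tau_1-N_e>L]
\]
become arbitrarily small multiples of $\Psi(t)$ when we choose $\delta$ and then $L$.

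For the first term we use \eqref{eq:env}. By \eqref{eq:avg}, the event $\{r>R'\}$ contributes at most $Ce^{-R'}\Psi(t)$. On $\{r\le R'\}$, take $\delta'\in(0,1)$ and distinguish three cases, with constants depending on $R'$.
\begin{itemize}
\item If $b\ge\delta'$, then $\phi_t(c_*(e),b)\le(\delta')^{-2}\phi_t(c_*(e),1)$, which is independent of $\mathcal M_e$. The contribution is at most $C(\delta')^{-2}\bP(\mathcal M_e^c)\Psi(t)$.
\item If $b<\delta'$ and $|\partial U|>4d-2$, then some edge of $B(x,R')$ outside $F\cup\{e\}$ has $c_*<\delta'$, where $F$ is as in \eqref{eq:bottle}. By independence, the contribution is at most $C\mu((0,\delta'))\Psi(t)$.
\item If $b<\delta'$ and $\partial U=\partial e$, then $b=W_{\partial e}$, and $\mathcal M_e$ fails because of an edge outside $\{e\}\cup\partial e$. The contribution is at most $C\bP(\mathcal M_e^c)\Psi(t)$.
\end{itemize}
Choose $R'$, then $\delta'$, then $\delta$.

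For the second term, work on $\mathcal M_e\cap\mathcal O$, with constants depending on $R$ and $\delta$. Stop the walk when it leaves $B(0,R)$. Call a step \emph{outer} if it starts outside $\{x,y\}$. From each vertex outside $\{x,y\}$ there is a lattice ray avoiding $\{x,y\}$, and the walk follows it out of the ball with probability at least $c$. So the number of outer steps has an exponential tail, uniformly in the starting point.

Each outer step enters $\{x,y\}$ with probability at most $CW_{\partial e}$. Hence the probability of first reaching $\{x,y\}$ after at least $l\ge0$ outer steps is at most $Ce^{-cl}W_{\partial e}$. This also holds if $0\in\{x,y\}$, because then $W_{\partial e}\ge1/K$.

For the stopped walk, \eqref{eq:stay} holds with $W_{\partial e}$ in place of $b$ and a constant prefactor: use the edge of $\partial e$ with the largest $c_*$, followed by a ray. If $\chi\le R$ and $\tau_1-N_e>L$, there are at least $(L-1)/2$ outer steps. Split them into those before and after $T$, and apply the Cauchy--Schwarz inequality after $T$. The second term is then at most $Ce^{-cL}\bE[\phi_t(c_*(e),W_{\partial e})]\le Ce^{-cL}\Psi(t)$.
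\end{proof}

\subsection{Regular variation}

\begin{proof}[End of the proof of Theorem~\ref{thm:tail}]
Fix $\eps$, and take $R,\delta,L$ from Lemma~\ref{lem:single}. Constants in Steps 1 and 2 may depend on these parameters. As in \cite{FK}, a deep edge will behave like a single vertex with an exponential holding time.

\step{Step 1: Summing over crossings.}
Fix $e=[x,y]$ and put
\[
\Sigma=\sum_{f\in\partial e}c(f),\qquad\theta=c(e)/\Sigma=c_*(e)/\Sigma_*.
\]
Here $\Sigma_*$ is a fixed positive linear combination of the $c_*(f)$, $f\in\partial e$. A \emph{sojourn} is a maximal time interval spent in $\{x,y\}$. The blocks counted in $G_1$ have at most $L+1$ sojourns.

Two consecutive crossings of $e$ have probability $\varpi=c(e)^2/(\pi(x)\pi(y))\le\theta/(1+\theta)$. So the event $\{\theta<\sqrt t\}$ contributes $O(e^{-c\sqrt t})=o(\Psi(t))$ to $G_1(t)$. If $\theta\ge\sqrt t$ and $t$ is large, neither $x$ nor $y$ is open, and $1-\varpi=(1+O(1/\theta))/\theta$.

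Each block then comes from a unique \emph{reduced} block $\sigma$, with at most two crossings per sojourn, by inserting back-and-forth crossings in the sojourns that already contain a crossing. These insertions do not affect the property of being a block. Only finitely many $\sigma$ are relevant.

Consider a sojourn that contains a crossing and ends through $f'\in\partial e$. Summed over insertions, its probability is $(1+O(1/\theta))c(f')/\Sigma$. The number of inserted pairs is geometric with ratio $\varpi$, so it is the integer part of an exponential variable of mean $(1+O(1/\theta))\theta$. These numbers are independent for different sojourns.

A sojourn with no crossing has probability at most $\theta^{-1}c(f')/\Sigma$. So reduced blocks with such a sojourn contribute $O(t^{-1/2})\bE[\phi_t(c_*(e),W_{\partial e})]=o(\Psi(t))$, and we discard them.

Let $\sigma$ be one of the remaining reduced blocks, with endpoint $z$ and exit edges $f_1',\dots,f_m'$. Define
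\[
H_\sigma=\frac{\one_{\mathcal O\cap\mathcal M_e}}{\PP_0(\mathcal D)}\ \prod_{\text{outer steps of }\sigma}(\text{probability of the step})\ \prod_{i=1}^m\frac{c(f_i')}{\Sigma}\ P_z^\omega\big(h(X_j)\ge h(z)\text{ for all }j\big).
\]
Since $\{e\}\cup\partial e\subset\mathcal L^z$, the last factor does not involve these edges. Thus $H_\sigma$ is independent of $c_*(e)$. Also $H_\sigma\le CW_{\partial e}$, as in the proof of Lemma~\ref{lem:single}.

Let $\Gamma_m$ be a sum of $m$ standard exponential variables, independent of $\omega$. Define a finite measure $\nu$ on $(0,\infty)$ and a function $G_2$ by
\[
\nu((s,\infty))=\sum_{e,\sigma}\bE\big[H_\sigma;\,2\Gamma_m>s\Sigma_*\big],\qquad G_2(t)=\int\bar\mu(t/s)\,\nu(ds)=\sum_{e,\sigma}\bE[H_\sigma;\,2\theta\Gamma_m>t].
\]
The event $\{\theta<\sqrt t\}$ also contributes $O(e^{-c\sqrt t})$ to $G_2(t)$. We have shown that, for some $\eps_t\to0$,
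\begin{equation}\label{eq:sand}
(1-\eps_t)G_2((1+\eps_t)t)-\eps_t\Psi(t)\le G_1(t)\le(1+\eps_t)G_2((1-\eps_t)t)+\eps_t\Psi(t).
\end{equation}
For large $R$, $1/\delta$ and $L$ we have $\nu\ne0$. Indeed, take $e=[e_1,2e_1]$ and the block made of five steps $e_1$ with only the last one marked.

\step{Step 2: The tail of $\nu$.}
In case (U), the bound on $H_\sigma$ gives $\int s^{\alpha'}\nu(ds)\le C\bE[W^{1-\alpha'}]<\infty$. By (A4), $G_2\sim C\bar\mu$.

In cases (L) and (B), $\mu((0,u])$ is regularly varying at $0$ of index $\kappa=(\alpha-1)/(4d-2)>0$. The event $\{W_{\partial e}\ge1/K\}$ contributes an exponentially small amount to $\nu((s,\infty))$. On its complement, $H_\sigma$ vanishes unless $0\notin\{x,y\}$, and no neighbour of $x$ or $y$ is open. Let $f_1,\dots,f_m$ be the entrance edges of $\sigma$. On this complement,
\[
H_\sigma=(1+O(W_{\partial e}))\,H_\sigma'\prod_{i=1}^m\frac{c_*(f_i)c_*(f_i')}{\Sigma_*},
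\]
where $H_\sigma'\ge0$ is bounded and independent of the edges in $\{e\}\cup\partial e$.

The product is continuous and homogeneous of degree $m$ in these conductances. Substitute $c_*(f)=u_f/s$ for $f\in\partial e$. The law of $u_f$, divided by $\mu((0,1/s])$, converges weakly on bounded intervals to $\kappa u^{\kappa-1}du$. Potter's bounds and the exponential tail of $\Gamma_m$ control large values of $u_f$. So the term of $\sigma$ in $\nu((s,\infty))$ equals
\[
(C_\sigma+o(1))\,s^{-m}\mu((0,1/s])^{4d-2}.
\]
The five-step block above has $m=1$ and $C_\sigma>0$. Hence $\nu((s,\infty))\sim CJ(s)$. By (A4), $G_2\sim CJ$ in case (L), and $G_2$ is regularly varying of index $-\alpha$ in case (B).

\step{Step 3: Conclusion.}
We have $\psi(t)=\int\bar\mu(t/s)\,\nu_0(ds)$, where $\nu_0((s,\infty))=\bE[W;W<1/s]$. In case (U), $\nu_0$ has a finite moment of order $\alpha'$. In the other cases its tail is asymptotic to $CJ$, by Karamata's theorem. So (A4) shows that $\psi$ is regularly varying of index $-\alpha$. Since $\alpha<3$, it follows that $\Psi\le C\psi$. By Lemma~\ref{lem:lower} and \eqref{eq:upper}, $G\asymp\psi\asymp\Psi$.

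Lemma~\ref{lem:single} and \eqref{eq:sand} now give
\[
1\le\liminf_{t\to\infty}\frac{G(t)}{G_2(t)}\le\limsup_{t\to\infty}\frac{G(t)}{G_2(t)}\le\frac1{1-C\eps},
\]
with $C$ independent of $\eps$. As $\eps$ is arbitrary, $G$ is regularly varying of index $-\alpha$. For the same reason, $G/\bar\mu$ in case (U) and $G/J$ in case (L) converge to positive finite limits.
\end{proof}

\section{Proof of quenched limits}\label{sect:lim}

By Fubini's theorem, a sequence that tends to zero $\PP_0$-almost surely also does so $P_0^\omega$-almost surely, for almost every $\omega$. We use this without further comment. In particular, the largest radius of $\xi_0,\dots,\xi_n$ is almost surely $o(n^{0.1})$.

\subsection{Arbitrary conductances}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Let $D_k$ and $H_k$ be the duration and the level gain of $\xi_k$, for $k\ge1$. Put $\bar h=h(v)$ and $V(y)=\EE_0[(1\wedge D_1/y)^2]$. Fix a small $\eps>0$; the constants below do not depend on it. Let $N\to\infty$ along powers of $2$, and choose $y=y_N$ with $V(y)=1/(\eps^2N)$. Then
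\begin{equation}\label{eq:y}
y=\eps\sqrt N\,\|D_1\wedge y\|_2\ge\eps\sqrt N.
\end{equation}
Put $b=\EE_0[D_1\wedge y]/\bar h$, so that $b\le Cy/(\eps\sqrt N)$. Let $\zeta_k=D_k-bH_k$ and $Z_k=\zeta_1+\dots+\zeta_k$.

\step{Step 1: The fluctuations of $Z$.}
The variable $(D_1\wedge y)-bH_1$ is centred, with variance at most $Cy^2V(y)$. Also $\PP_0(D_1>y)\le V(y)$. By Kolmogorov's inequality,
\begin{equation}\label{eq:osc}
\PP_0\Big(\max_{j\le m}|Z_j|>y\Big)\le\frac{Cm}{\eps^2N}.
\end{equation}

We claim that $\EE_0[y^2\wedge(\zeta_1-\zeta_2)^2]\ge c\|D_1\wedge y\|_2^2$ for large $y$. If $\EE_0[D_1^2]<\infty$, this follows from the two blocks of Remark~\ref{rem:nondeg} with equal displacements and different durations. Otherwise $1+b=o(\|D_1\wedge y\|_2)$. Restricting $\xi_2$ to be the one-step block then bounds the left side below by $c(\|D_1\wedge y\|_2-1-Cb)^2$, which proves the claim. By (A3),
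\begin{equation}\label{eq:anti}
\sup_t\PP_0(|Z_k-t|\le10y)\le C\eps\qquad\text{for }k\ge N/(2\bar h).
\end{equation}

\step{Step 2: Approximating the hitting times.}
For $L\in[N,2N]$, define $j$ by $h(X_{\tau_j})\le L<h(X_{\tau_{j+1}})$. Then $\tau_j<T_L\le\tau_{j+1}$, and
\[
\tau_{k+1}=\tau_1+Z_k+b\,h(X_{\tau_{k+1}}-X_{\tau_1}).
\]
Almost surely, uniformly in $L\in[N,2N]$, it follows that
\[
j=L/\bar h+o(N),\qquad Z_{j-1}-o(y)\le T_L-bL\le Z_j+o(y).
\]
Let $m=\lfloor\eps^3N\rfloor$ and $k_0=\lfloor\sqrt N\rfloor$. Choose $i=i(L)$ with $(i+1)m\le L/\bar h<(i+2)m$, and put
\[
Z^{(i)}=Z_{im}-Z_{k_0},\qquad\mathcal E_i=\Big\{\max_{l\le3m}|Z_{im+l}-Z_{im}|>y\Big\}.
\]
By \eqref{eq:osc}, $\PP_0(\mathcal E_i)\le C\eps$. By \eqref{eq:osc} and the Borel--Cantelli lemma, $|Z_{k_0}|\le y$ for all large $N$, almost surely. So almost surely, for all large $N$ and all $L\in[N,2N]$,
\begin{equation}\label{eq:approx}
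|T_L-bL-Z^{(i)}|\le3y\quad\text{outside }\mathcal E_i.
\end{equation}

\step{Step 3: Comparing the two laws.}
For fixed $\eps$, the number of values of $i$ is bounded. Both $Z^{(i)}$ and $\mathcal E_i$ depend only on blocks after $k_0$. Apply Theorem~\ref{thm:var} to $\mathcal E_i$, and to $\{Z^{(i)}\le t\}$ and $\{Z^{(i)}<t\}$ when $t$ is one of the annealed quantiles of order $\eps,2\eps,\dots$. The variances are summable in $N$. So for almost every $\omega$, all large $N$ and all $i$,
\[
P_0^\omega(\mathcal E_i)\le C\eps,\qquad\sup_t\big|P_0^\omega(Z^{(i)}\le t)-\PP_0(Z^{(i)}\le t)\big|\le2\eps.
\]
With \eqref{eq:anti} and \eqref{eq:approx}, the upper limit of the distance in the theorem is at most $C\eps$. Let $\eps\downarrow0$ along a sequence.
\end{proof}

If $\EE_0[D_1^2]=\infty$, then $y_N/\sqrt N\to\infty$ by \eqref{eq:y}. In that case \eqref{eq:anti} and \eqref{eq:approx} also give
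\begin{equation}\label{eq:spread}
\sup_t\PP_0(|T_L-t|\le A\sqrt L)\to0\quad\text{for every }A.
\end{equation}
By Theorem~\ref{thm:any}, the same holds under $P_0^\omega$ for almost every $\omega$.

\subsection{Convergence at regeneration times}

Assume (G), or $(\mathrm H_\alpha)$ with $\alpha>0$. We choose normalisations $a_r$ and $b_r$ for real $r\to\infty$. Under (G), let $a_r=\sqrt r$ and $b_r=r\oE[\tau_1]$. Otherwise choose $a_r$ continuous and increasing, with $rG(a_r)\to1$ if $\alpha<2$, and $r\oE[(1\wedge\tau_1/a_r)^2]\to1$ if $\alpha=2$. Then $a_r$ is regularly varying of index $1/\alpha$ and $a_r/\sqrt r\to\infty$. In this case put
\[
b_r=0\ \text{ if }\alpha<1,\qquad b_r=r\oE[\tau_1\wedge a_r]\ \text{ if }\alpha=1,\qquad b_r=r\oE[\tau_1]\ \text{ if }\alpha>1.
\]
Define
\[
\mathcal W_r(t)=\Big(\frac{X_{\tau_{\lfloor rt\rfloor}}-rtv}{\sqrt r},\ \frac{\tau_{\lfloor rt\rfloor}-tb_r}{a_r}\Big).
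\]
By Theorem~\ref{thm:tail} and (A5), $\mathcal W_r$ converges under $\PP_0$ to a L\'evy process $\mathcal W$ in the $J_1$ topology. Under (G), $\mathcal W$ is a Brownian motion in $\R^{d+1}$, and it is non-degenerate by Remark~\ref{rem:nondeg}.

Otherwise, the components of $\mathcal W$ are a non-degenerate Brownian motion and a stable process, and they are independent. For $\alpha<2$, this is because the second has no Gaussian part. For $\alpha=2$, it is because $\oE[|X_{\tau_1}|\tau_1]<\infty$ and $a_r/\sqrt r\to\infty$.

\begin{proposition}\label{prop:W}
For $\bP$-almost every $\omega$, we have $\mathcal W_r\Rightarrow\mathcal W$ under $P_0^\omega$ in the $J_1$ topology.
\end{proposition}

\begin{proof}
First take $r=2^j$ and $k=j^{200}$. The process $\mathcal W_r^*=\mathcal W_r(\cdot+k/r)-\mathcal W_r(k/r)$ is a function of the blocks from $\xi_k$ onwards, and it converges to $\mathcal W$ under $\PP_0$. For bounded continuous $F$, Theorem~\ref{thm:var} gives $\mathbf{Var}(E_0^\omega[F(\mathcal W_r^*)])\le Cj^{-2}$. Apply the Borel--Cantelli lemma to a countable convergence-determining family of functions $F$. This shows that $\mathcal W_r^*\Rightarrow\mathcal W$ under $P_0^\omega$ for almost every $\omega$.

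The block durations have a moment of positive order, so $\tau_k\le k^C$ for all large $k$, almost surely. Therefore $\sup_{t\le k/r}|\mathcal W_r(t)|\to0$ almost surely, and $\mathcal W_{2^j}\Rightarrow\mathcal W$ under $P_0^\omega$.

For general $r$, write $r=s2^j$ with $s\in[1,2)$. Then
\[
\mathcal W_r(t)=A_r\mathcal W_{2^j}(st)+t\,\big(0,\ (sb_{2^j}-b_r)/a_r\big),
\]
where $A_r$ is diagonal with entries $s^{-1/2}$ and $a_{2^j}/a_r$. Along any sequence for which $s$ converges, these coefficients converge by regular variation. The last one vanishes unless $\alpha=1$, when it equals $-\log s+o(1)$. Along such a sequence, $\mathcal W_r$ therefore has the same limit under $P_0^\omega$ as under $\PP_0$, namely $\mathcal W$.
\end{proof}

\subsection{Proofs of the main results}

Let $k(n)=\max\{k:\tau_k\le n\}$. Almost surely, $|X_n-X_{\tau_{k(n)}}|=o(k(n)^{0.1})$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
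\emph{Part 1.} Here $G\sim C\bar\mu$ is slowly varying. Suppose that $k\bar\mu(n)\to x>0$. The probability that the $k$ durations $D_1,\dots,D_k$ are all at most $n$ tends to $e^{-Cx}$, and the same is true with $n/2$ in place of $n$. By Karamata's theorem, $k\oE[\tau_1;\tau_1\le n]=o(n)$. Hence $\PP_0(\tau_k\le n)\to e^{-Cx}$.

The law of large numbers for the levels gives $\PP_0(T_{x/\bar\mu(n)}\le n)\to e^{-Cx/h(v)}$. By Theorem~\ref{thm:any}, the same limit holds under $P_0^\omega$. So $\bar\mu(n)\max_{j\le n}h(X_j)$ converges to an exponential variable. Finally, $X_n/\max_{j\le n}h(X_j)\to v/h(v)$ almost surely.

\emph{Part 2.} Take $r=1/\bar\mu(n)$, so that $a_r\sim Cn$. By Proposition~\ref{prop:W}, $\tau_{\lfloor r\cdot\rfloor}/n$ converges to a stable subordinator $\mathcal S_\alpha$. By (A6), $k(nt)/r\Rightarrow\mathcal S_\alpha^{-1}(t)$ locally uniformly, jointly with the first component of $\mathcal W_r$. Composing the two processes and using $\Pi v=0$ gives the claim.

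\emph{Part 3.} The function $b_r$ is continuous and increases to infinity. Define $u_n=r$ by $b_r=n$, and put $s_n=ra_r/n$. We have $b_r/a_r\to\infty$; for $\alpha=1$ this is Karamata's theorem. So $s_n\ll u_n$. The sequence $s_n$ is regularly varying of index $1/\alpha$, and $s_n\gg\sqrt n$.

Apply (A6) to $x_r(t)=\tau_{\lfloor rt\rfloor}/b_r$ with $c_r=b_r/a_r$. This gives
\[
\frac{k(nt)-rt}{s_n}\Rightarrow-\mathcal S_\alpha(t)\quad\text{in }M_1,
\]
jointly with the first component of $\mathcal W_r$. In particular $k(nt)/r\to t$ locally uniformly. So $X_{\lfloor nt\rfloor}-k(nt)v$, divided by $\sqrt r$, converges to the Brownian component of $\mathcal W$. Since $\sqrt r\ll s_n$ and $\Pi v=0$, the stated convergence follows.

For $\alpha>1$ we have $u_n=n/\oE[\tau_1]$ and $s_n=a_r/\oE[\tau_1]$. For $1<\alpha<2$, the relation $n\psi(s_n)\asymp1$ follows from $G\asymp\psi$.

For $\alpha=1$, put $m(t)=\oE[\tau_1\wedge t]\sim C\bE[c_*\wedge t]$ and $x=n/a_r\sim m(a_r)/(a_rG(a_r))\to\infty$. Potter's bounds give $m(n)-m(a_r)\le Ca_rG(a_r)\sqrt x=o(m(a_r))$. Thus $u_n=n/m(a_r)\sim n/m(n)$.
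\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Assume (G) and put $u=v/\oE[\tau_1]$. By Proposition~\ref{prop:W}, $r^{-1/2}(X_{\tau_{\lfloor rt\rfloor}}-\tau_{\lfloor rt\rfloor}u)$ converges under $P_0^\omega$ to a non-degenerate Brownian motion. Almost surely, $k(n)/n\to1/\oE[\tau_1]$ and $\max_{k\le n}D_k=o(\sqrt n)$. A time change gives the invariance principle.

Conversely, suppose that $n^{-1/2}(X_n-nu)$ has a non-degenerate Gaussian limit, under $\PP_0$ or under $P_0^\omega$ for a typical $\omega$. Since $h(X_n)\to\infty$ almost surely, we must have $h(u)>0$. Also $\max_{j\le n}h(X_j)-h(X_n)=o(\sqrt n)$ almost surely. So $(T_L-L/h(u))/\sqrt L$ is tight. By \eqref{eq:spread} and its quenched version, $\EE_0[D_1^2]<\infty$. By Theorem~\ref{thm:tail}, (G) holds.
\end{proof}

\appendix

\section{Basic facts}\label{app:facts}

Here $S_k$ is a sum of $k$ i.i.d.\ copies of a real variable $\zeta$, and $\zeta'$ is an independent copy of $\zeta$. We also use Karamata's theorem and Potter's bounds \cite[Section~1.5]{BGT}.

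\begin{itemize}
\item[(A1)] If $E\zeta=0$ and $E|\zeta|^q<\infty$ with $q\ge2$, then $P(\max_{j\le k}|S_j|>x)\le Ck^{q/2}x^{-q}$. This follows from the inequalities of Rosenthal and Doob \cite[Chapter~2]{Pe}.

\item[(A2)] If $E\zeta=0$ and $0<E\zeta^2<\infty$, then $P(x+S_j>0\text{ for all }j\le k)\le C(1+x)k^{-1/2}$ for $x>0$ \cite[Section~5.1]{LL}.

\item[(A3)] Esseen's inequality \cite[Chapter~2]{Pe}: with an absolute constant $C$,
\[
\sup_tP(|S_k-t|\le y)\le C\big(kE[1\wedge(\zeta-\zeta')^2/y^2]\big)^{-1/2}.
\]

\item[(A4)] Let $A,A'>0$ be independent, and let $P(A>t)$ be regularly varying of index $-\alpha\le0$. If $A'$ has a finite moment of some order larger than $\alpha$, then $P(AA'>t)\sim E[(A')^\alpha]P(A>t)$ \cite{Br,CS}. If instead the tail of $A'$ is also regularly varying of index $-\alpha<0$, then so is the tail of $AA'$ \cite{EG}. Both statements extend to finite non-zero measures by normalisation.

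\item[(A5)] Positive variables with finite variance, or with a regularly varying tail of index $-\alpha\in[-2,0)$, are in the domain of attraction of a stable law without negative jumps, with the normalisations of Section~\ref{sect:lim}. If normalised sums of i.i.d.\ vectors converge in law, the partial sum processes converge in $J_1$ to the corresponding L\'evy process \cite[Chapter~4]{Wh}.

\item[(A6)] Let $x_r$ be non-negative, non-decreasing and unbounded c\`adl\`ag functions, with right-continuous inverses $x_r^{-1}$. If $x_r\to x$ in $M_1$, where $x$ is strictly increasing and unbounded, then $x_r^{-1}\to x^{-1}$ locally uniformly \cite[Corollary~13.6.4]{Wh}. If $c_r\to\infty$ and $c_r(x_r-\mathrm{id})\to y$ in $M_1$ with $y(0)=0$, then $c_r(x_r^{-1}-\mathrm{id})\to-y$ in $M_1$ \cite[Theorem~13.7.1]{Wh}.
\end{itemize}

\section{Regeneration estimates}\label{app:reg}

We prove Proposition~\ref{prop:reg}. The use of the walk induced on good vertices and of its spectral gap comes from \cite{Sz,FH,Fr}. The way of reaching an open vertex in Step 4 comes from \cite[Section~6]{Fr}. We give the proof because we need it uniformly over $\mathscr Q$. By translation we may take $x=0$, and we may assume that $n$ is large.

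\step{Step 1: Bad regions.}
Call $z$ \emph{passable} if $z$ and $z+e_1$ are open. Consider oriented paths of passable sites with steps $e_1$ and $e_1+e_2$. If an infinite one starts at $y$, then $y$ is good. For bad $y$, there is thus a least $\rho(y)\ge1$ such that no such path with $\rho(y)$ sites starts at $y$.

The event $\{\rho(y)=k\}$ depends only on the edges in $B(y,2k)$. It forces a contour of length at least $k$, along which a fixed positive fraction of the sites is not passable. The contour argument for finitely dependent oriented percolation \cite[Section~10]{Du} gives $\mathbf Q(\rho(y)=k)\le q^k$, where $q\to0$ as $p\to0$.

Suppose that a path of bad vertices joins $y_0$ to distance $s$. By the Vitali covering lemma, there are disjoint balls $B(y,2\rho(y))$, centred on the path, whose triples cover it. From these we extract centres $y_1,\dots,y_j$ with $\rho(y_i)=k_i$ such that
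\[
|y_1-y_0|\le6k_1,\qquad|y_{i+1}-y_i|\le6k_i+6k_{i+1}+1,\qquad13\sum_ik_i\ge s.
\]
Given the $k_i$, there are at most $\prod_i(Ck_i)^{2d}$ choices of centres. Events in disjoint balls are independent. So for small $p$ the probability of such a path is at most
\[
e^{-\beta s}\sum_{j\ge1}\Big(\sum_{k\ge1}(Ck)^{2d}q^ke^{13\beta k}\Big)^j\le e^{-\beta s}.
\]
Summing over the neighbours $y_0$ of $0$ proves (a).

\step{Step 2: Confinement.}
Let $Y_0,Y_1,\dots$ be the successive positions of the walk in the set $\mathcal G$ of good vertices. This chain is reversible for $\pi$, and $\pi(y)\asymp e^{2\lambda h(y)}$ on $\mathcal G$. Its kernel $P_Y$ dominates that of $X$ on $\mathcal G$.

The open path from a good vertex $y$ lies in $\mathcal G$, and its $j$th edge $f_j$ satisfies $c(f_j)\ge c\,\pi(y)e^{\lambda aj}$. For finitely supported $\varphi$ on $\mathcal G$, the Cauchy--Schwarz inequality gives
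\[
\pi(y)\varphi(y)^2\le C\sum_je^{-\lambda aj/2}c(f_j)(\nabla\varphi(f_j))^2.
\]
An edge is the $j$th edge for at most $C(j+1)^d$ starting points. Summing over $y$ gives $\|\varphi\|_\pi^2\le C\langle\varphi,(1-P_Y)\varphi\rangle_\pi$. Since also $|\langle\varphi,P_Y\varphi\rangle_\pi|\le\langle|\varphi|,P_Y|\varphi|\rangle_\pi$, we have $\|P_Y\|\le e^{-c_1}$ for a deterministic $c_1>0$. Hence
\begin{equation}\label{eq:gap}
P_y^\omega(Y_m\in A)\le e^{-c_1m}\big(\pi(A)/\pi(y)\big)^{1/2},\qquad y\in\mathcal G,\ A\subset\mathcal G.
\end{equation}

By (a), with probability at least $1-Ce^{-n^{1/4}}$ we have $r(y)\le(n+|y|)^{1/3}$ for all $y$. On this event $|Y_0|\le n^{1/3}$ and $|Y_m|\le C(n+m^{3/2})$. Moreover, between $Y_m$ and $Y_{m+1}$ the walk stays within distance $C(n^{1/3}+m^{1/2})$ of $Y_m$. With $c_2=c_1/(2\lambda)$, \eqref{eq:gap} gives
\[
P_0^\omega\big(h(Y_m)\le h(Y_0)+c_2m-n/2\text{ for some }m\big)\le C\sum_m(n+m)^de^{-c_1m/2-\lambda n/2}\le Ce^{-cn}.
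\]
Outside this event, the level between $Y_m$ and $Y_{m+1}$ is at least $c_2m/2-n$. So visits to $\{h\le10n\}$ occur only for $m\le Cn$, and until then the walk stays in $B(0,Cn^{3/2})$. Therefore
\begin{equation}\label{eq:conf}
\mathbb Q_0(X\text{ is not $n$-confined})\le Ce^{-n^{1/4}}.
\end{equation}

\step{Step 3: No backtracking.}
Fix a large integer $s$, and condition on $0,e_1,\dots,se_1$ being open. This event has probability at least $c$, and the conditioned law is in $\mathscr Q$. The walk goes straight to $se_1$ with probability at least $\eta^s$. By \eqref{eq:conf}, it is then $(as)$-confined with probability at least $1/2$. This proves (b).

\step{Step 4: Regeneration in a window.}
Fix $L\in[0,9n]$, and put $L_i=L+i\sqrt n$ for $1\le i\le\sqrt n/2+1$. Let $t_i$ be the first time at which the level exceeds $L_i-a$, and let $z=X_{t_i}$. Call an edge \emph{old} if both endpoints have level at most $L_i$. Let $\mathcal H_i$ be generated by the old edges and by the walk up to time $t_i$. Given $\mathcal H_i$, the other edges keep their original product law.

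Let $U_i$ be the cluster of $z$ formed by old edges that are not normal. Let $\mathcal E_i\in\mathcal H_{i+1}$ be the event that the path up to time $t_{i+1}$ has a regeneration point with level in $(L_i,L_i+3a]$.

Suppose that $|U_i|\le\log n$. With conditional probability at least $(1-p)^{2d(\log n+2)}$, all edges that are not old and touch $U_i\cup\{z+e_1,z+2e_1\}$ are normal. Then every edge of $\partial U_i$ is normal and has conductance at most $Cc([z,z+e_1])$. The probability that the walk leaves $U_i$ through $[z,z+e_1]$ equals $c([z,z+e_1])$ times the effective resistance from $z$ to $U_i^c$. It is therefore at least
\[
\frac{c([z,z+e_1])}{\sum_{f\in\partial U_i}c(f)}\ge\frac c{\log n}.
\]
With probability at least $\eta^2$, the walk next steps to $z+2e_1$ and makes a marked step to $z+3e_1$. By (b), it then stays at or above that level with probability at least $c$. So for small $p$ and large $n$,
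\[
\mathbb Q_0(\mathcal E_i\mid\mathcal H_i)\ge n^{-1/4}\quad\text{on }\{|U_i|\le\log n\}.
\]
The probability that, for every $i\le\sqrt n/2$, we have $|U_i|\le\log n$ and $\mathcal E_i$ fails, is thus at most $e^{-cn^{1/4}}$.

If the walk is $n$-confined, then $X_{t_i}\in B(0,n^2)$ for all $i$. By counting trees, the probability that some cluster of non-normal edges meeting this ball has more than $\log n$ vertices is at most $Cn^{2d}(C_dp)^{\log n-1}$. For small $p$, this is at most $Cn^{-M}$.

Finally, suppose that $\mathcal E_i$ occurs but its point is not a regeneration point of the whole walk. Then after time $t_{i+1}$ the level drops by more than $\sqrt n/2$. Apply \eqref{eq:conf} with $\sqrt n/2$ in place of $n$, and sum over $i$ and over the starting points in $B(0,n^2)$. This event has probability at most $Cn^{-M}$.

So, except with probability $Cn^{-M}$, there is a regeneration level in $(L,L+n]$. Taking $L=0,n,\dots,9n$ proves (c). \qed

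\end{document}
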